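\documentclass[12pt, a4paper]{amsart}

\usepackage[textwidth=391pt, centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kcyc}{K^{\mathrm{cyc}}}
\newcommand{\hf}{\hat h_f}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}

\title[An elementary bound for the canonical height]{An elementary lower
bound for the Call--Silverman height in cyclotomic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T^2 + c$ be postcritically finite and defined over a number field $K$
unramified above $2$. Cangini proved that its canonical height is bounded away
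from zero on the wandering algebraic integers of the cyclotomic closure of $K$.
We give a short proof from congruences modulo $2$ and Liouville's inequality,
with no potential theory and no equidistribution. The constant is explicit, and
the argument extends to nonintegral points.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Cangini~\cite{Can26a} on
cyclotomic points of small canonical height.

Let $K$ be a number field with algebraic closure $\overline K$, and let
$\Kcyc \subseteq \overline K$ be the field generated over $K$ by all roots of
unity. For $f(T) = T^2 + c \in K[T]$, write $f^k$ for the $k$th iterate. A point
of $\overline K$ is \textit{preperiodic} or \textit{wandering} according as its
orbit under $f$ is finite or infinite, and $f$ is \textit{postcritically finite}
(PCF) when the orbit of $0$ is finite.

Let $h$ be the absolute logarithmic Weil height. The \textit{canonical height}
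of Call and Silverman~\cite{CS93} is $\hf(x) = \lim_k 2^{-k} h(f^k(x))$. We use
the following standard facts, see~\cite[Theorems~3.20 and~3.22]{Sil07}:
\begin{itemize}
  \item[(i.)] $\hf(f(x)) = 2\hf(x)$, and $\hf$ is invariant under
  $\Gal(\overline K/K)$;
  \item[(ii.)] there is $B \ge 0$ such that $h \le \hf + B$ on $\overline K$;
  \item[(iii.)] $\hf(x) > 0$ exactly when $x$ is wandering.
\end{itemize}

The result we reprove is~\cite[Theorem~1.1]{Can26a}.

\begin{thm}\label{thm:main}
Let $K$ be a number field in which $2$ is unramified and let
$f(T) = T^2 + c \in K[T]$ be PCF. There is a constant $C = C(K,f) > 0$ such that
every wandering algebraic integer $\alpha \in \Kcyc$ satisfies
$\hf(\alpha) \ge C$.
\end{thm}

One can take $C = 2^{-2s-12}$, where $s$ is the least common multiple of the
residue degrees of the primes of $K$ above $2$; see Remark~\ref{rem:explicit}.
By keeping track of denominators we also obtain the next statement, which
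contains the two partial results~\cite[Theorems~1.4 and~1.5]{Can26a}.

\begin{thm}\label{thm:all}
For $K$ and $f$ as in Theorem~\ref{thm:main}, there is a constant
$C' = C'(K,f) > 0$ such that every wandering $\alpha \in \Kcyc$ satisfies
$\hf(\alpha) \ge C'$.
\end{thm}

\subsection{Context and motivation: the known proofs}

For $c = 0$ the canonical height is the Weil height, and both theorems go back to
Amoroso--Dvornicich~\cite{AD00} and Amoroso--Zannier~\cite{AZ00}. The case
$c = -2$ is due to Pottmeyer~\cite{Pot13}.

Cangini's proof of Theorem~\ref{thm:main} follows Dimitrov's method, as adapted
to dynamics by Habegger and Schmidt~\cite{HS24}. It uses the
P\'olya--Bertrandias rationality criterion, the Baker--Hsia equidistribution
theorem, Pritsker's bound for an integral over the Julia set, and a
determination of the $2$-adic valuation of $c$. For $T^2 - 1$ over $\QQ$,
Cangini later obtained an explicit relative bound, again by Dimitrov's
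method~\cite{Can26b}.

Ferraguti and Pagano~\cite{FP26} have since proved a height gap on the maximal
abelian extension of any number field, for every rational map of degree at least
$2$. Their far more general theorem implies both statements above. Its proof
applies Yuan's equidistribution theorem twice and uses the work of Pakovich and
Beaumont on periodic curves of $(f,f)$. Both~\cite{Can26a} and~\cite{FP26} rely
on the earlier literature for $c \in \{0,-2\}$.

Our contribution is thus the proof. It uses none of the results just mentioned,
and it includes $c \in \{0,-2\}$. Besides (i.)--(iii.), it needs only textbook
facts on the Weil height, Frobenius elements and rings of integers.

\subsection{Proof strategy}

Each application of $f$ improves a congruence $x \equiv y \pmod 2$ by a factor
of $2$. If $x$ and $y$ have small canonical height, Liouville's inequality
therefore forces their orbits to merge. Since we may iterate as often as we
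like, the size of $B$ is irrelevant, and no fine archimedean estimate is needed.
If the orbits merge later than the first step, they pass through a point
congruent to $0$, and so they also merge with the finite orbit of $0$. Hence
congruent wandering integers of small height are equal up to sign. We apply this
to two Galois congruences and finish by a descent on the $2$-part of the
conductor.

Several ingredients come from earlier work. The two Galois congruences, and the
idea of lowering the conductor by removing a root of unity, are those
of~\cite{AD00}; the congruences are used at the prime $2$ in~\cite{Can26a}.
Strengthening a congruence by iteration is a known device for power maps, see
Amoroso--David--Zannier~\cite{ADZ14}. Mello~\cite{Mel26} uses it for a class of
polynomials including $T^2 + c$ to prove bounds in terms of the degree. That
close points can merge only near a critical point is exploited in~\cite{FP26}
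and~\cite{Mel26}. Finally, the computation giving $c = -2ab$ in
Section~\ref{sec:proof} is essentially~\cite[Lemma~2.21]{Can26a}, and its
conflict with integrality appears in~\cite[Proposition~2.20]{Can26a}.

\subsection{Outline}

Section~\ref{sec:cong} collects the congruences. Section~\ref{sec:height} treats
congruent points of small height, and Section~\ref{sec:proof} completes the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:nonint} is needed only for
Theorem~\ref{thm:all}.

\section{Congruences}\label{sec:cong}

From now on $K$ and $f$ are as in Theorem~\ref{thm:main}. We write $O_L$ for the
ring of integers of a number field $L$. Congruences are taken in the ring of all
algebraic integers.

\subsection{An auxiliary lemma}

All we need to know about $c$ follows from the classical escape estimate for
the Mandelbrot set.

\begin{lemma}\label{lem:c}
The number $c$ is an algebraic integer. If $c/2$ is also an algebraic integer,
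then $c \in \{0,-2\}$.
\end{lemma}

\begin{proof}
A relation $f^m(0) = f^k(0)$ with $m > k$ is a monic equation for $c$ over
$\ZZ$. If $c/2$ is a nonzero algebraic integer, we can embed $K$ in $\CC$ so
that $|c| \ge 2$. Suppose that $c \ne -2$. Then $|c+1| > 1$, so $|f(c)| > |c|$.
But $|z| > |c|$ implies $|f(z)| \ge |z|^2 - |c| > |z|$. Hence the orbit of
$c = f(0)$ is infinite, a contradiction.
\end{proof}

\subsection{Unramified case}

Let $E = K(\xi)$, where $\xi$ is a root of unity of odd order, so that $2$ is
unramified in $E$. Let $s$ be the least common multiple of the residue degrees
$s_\p$ of the primes $\p \mid 2$ of $K$, and put $r = 2s$. Note that $r$ does
not depend on $E$.

\begin{lemma}\label{lem:frob}
We have $f^r(T) \equiv T^{2^r} \pmod 2$ coefficientwise, and there is
$\varphi \in \Gal(E/K)$ such that
\[
  \varphi(x) \equiv x^{2^r} \equiv f^r(x) \pmod 2
  \qquad \text{for all } x \in O_E.
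\]
\end{lemma}

\begin{proof}
As $2$ is unramified, congruences modulo $2$ can be checked one prime at a time.
In particular $c^{2^s} \equiv c \pmod 2$. By induction,
\[
  f^r(T) \equiv T^{2^r} + c + c^2 + c^4 + \dots + c^{2^{r-1}} \pmod 2,
\]
and the $2s$ constant terms cancel in pairs.

For $\p \mid 2$, let $\varphi$ be the $(r/s_\p)$th power of the Frobenius
element at $\p$ in the abelian group $\Gal(E/K)$. It acts as $x \mapsto x^{2^r}$
modulo every prime of $E$ above $\p$. Roots of unity of odd order stay distinct
modulo such a prime, so $\varphi(\xi) = \xi^{2^r}$. Thus $\varphi$ is the same
for all $\p$.
\end{proof}

\subsection{Ramified case}

For $n \ge 1$, let $E_n = E(\zeta)$, where $\zeta$ is any root of unity of order
$2^n$, and let $R_n = O_{E_n}$. Thus $E_1 = E$, and every element of $\Kcyc$
lies in $E_n$ for some $E$ and $n$.

The field $\QQ(\zeta)$ is totally ramified at $2$ and unramified at all odd
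primes. So $E$ and $\QQ(\zeta)$ are linearly disjoint and have coprime
discriminants. For two such fields, the ring of integers of the compositum is
the tensor product of their rings of integers~\cite[Ch.~2, Theorem~12]{Mar77}.
Hence $R_n = O_E \otimes_\ZZ \ZZ[\zeta]$, and
\begin{equation}\label{eq:sum}
  R_n = R_{n-1} \oplus \zeta R_{n-1} \qquad (n \ge 2).
\end{equation}
The nontrivial automorphism $\kappa$ of $E_n/E_{n-1}$ sends $u + w\zeta$ to
$u - w\zeta$ for $u, w \in E_{n-1}$. Therefore
\begin{equation}\label{eq:kappa}
  \kappa(x) \equiv x \pmod 2 \qquad \text{for all } x \in R_n.
\end{equation}

\section{Liouville's inequality and points of small height}\label{sec:height}

Fix an integer $N$ with $N \log 2 > 2B + 2$, and put $\varepsilon = 4^{-N}$.

\begin{lemma}\label{lem:merge}
Let $x \equiv y \pmod 2$ be algebraic integers of canonical height at most
$2^{-N}$. Then $f^N(x) = f^N(y)$.
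\end{lemma}

\begin{proof}
From $f(x) - f(y) = (x-y)(x-y+2y)$ we get by induction
\begin{equation}\label{eq:gain}
  f^k(x) \equiv f^k(y) \pmod{2^{k+1}} \qquad (k \ge 0).
\end{equation}
Suppose that $\gamma = f^N(x) - f^N(y)$ is nonzero. The norm of
$\gamma/2^{N+1}$ is then a nonzero rational integer, so
$h(\gamma) \ge (N+1)\log 2$. On the other hand, $f^N(x)$ and $f^N(y)$ have
canonical height at most $1$, so
\begin{equation}\label{eq:upper}
  h(\gamma) \le h(f^N(x)) + h(f^N(y)) + \log 2 \le 2B + 2 + \log 2.
\end{equation}
This contradicts the choice of $N$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $x \equiv y \pmod 2$ be algebraic integers of canonical height at most
$\varepsilon$. If $x$ is wandering, then $y = \pm x$.
\end{prop}

\begin{proof}
Otherwise $f(x) \ne f(y)$. By Lemma~\ref{lem:merge} there is a largest $j$ with
$f^j(x) \ne f^j(y)$, and $1 \le j < N$. Put $z = f^j(x)$. By maximality
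$f^j(y) = -z$. So~\eqref{eq:gain} gives $2z \equiv 0 \pmod 4$, that is,
$z \equiv 0 \pmod 2$. Now $\hf(z) \le 2^{-N}$, and $\hf(0) = 0$ because $f$ is
PCF. Lemma~\ref{lem:merge} yields $f^N(z) = f^N(0)$. Hence $x$ is preperiodic, a
contradiction.
\end{proof}

\begin{corollary}\label{cor:small}
Let $x \in R_n$ be wandering.
\begin{itemize}
  \item[(a)] If $n = 1$, then $\hf(x) > 2^{-r}\varepsilon$.
  \item[(b)] If $n \ge 2$ and $\hf(x) \le \varepsilon$, then $x$ lies in one of
  the two summands of~\eqref{eq:sum}. In particular $f(x) \in R_{n-1}$.
\end{itemize}
\end{corollary}

\begin{proof}
If (a) fails, Lemma~\ref{lem:frob} and Proposition~\ref{prop:rigid} give
$\varphi(x) = \pm f^r(x)$. Since $f$ is even, so is $\hf$, and we get
$\hf(x) = 2^r \hf(x)$. This is impossible as $x$ is wandering. In (b),
congruence~\eqref{eq:kappa} and Proposition~\ref{prop:rigid} give
$\kappa(x) = \pm x$.
\end{proof}

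\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $C = 2^{-r-2}\varepsilon$. Suppose that, for some $E$ and $n$, there is
$\alpha \in R_n$ with $0 < \hf(\alpha) < C$. Keeping $E$ fixed, choose such a
pair $(\alpha, n)$ with $n$ minimal.

If $\alpha \in R_3$, two applications of Corollary~\ref{cor:small}(b) give
$f^2(\alpha) \in R_1$, contrary to Corollary~\ref{cor:small}(a). So $n \ge 4$.
Let $\zeta$ have order $2^n$. By minimality $\alpha \notin R_{n-1}$, hence
$\alpha \in \zeta R_{n-1}$ by Corollary~\ref{cor:small}(b). Since
$R_{n-1} = R_{n-2} \oplus \zeta^{-2} R_{n-2}$, we can write
\[
  \alpha = a\zeta + b\zeta^{-1}
\]
with $a, b \in R_{n-2}$ not both zero. Then
\[
  f(\alpha) = (2ab + c) + (a^2 + b^2\zeta^{-4})\,\zeta^2 .
\]
Both coefficients lie in $R_{n-2}$, so one of them vanishes by
Corollary~\ref{cor:small}(b). The second is the product of the two numbers
$a \pm ib\zeta^{-2}$. These are nonzero, because $i = \sqrt{-1}$ lies in
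$E_{n-2}$ and $\zeta^{-2}$ does not. Therefore
\begin{equation}\label{eq:c}
  c = -2ab.
\end{equation}
Lemma~\ref{lem:c} now gives $c \in \{0,-2\}$.

For these two values of $c$, the relation $XY = -c/2$ implies both
$f(X+Y) = X^2 + Y^2$ and $X^2Y^2 = -c/2$. By induction it implies
$f^n(X+Y) = X^{2^n} + Y^{2^n}$. Taking $(X,Y) = (a\zeta, b\zeta^{-1})$ and
$(X,Y) = (a,b)$, we find
\[
  f^n(\alpha) = a^{2^n} + b^{2^n} = f^n(a+b).
\]
So $a + b \in R_{n-2}$ has the same canonical height as $\alpha$. This
contradicts the minimality of $n$. \qed

\begin{remark}\label{rem:explicit}
One can take $B = \log 2$, hence $N = 5$ and $C = 2^{-2s-12}$. Indeed, the proof
of Lemma~\ref{lem:c} shows that $|c| \le 2$ in every complex embedding, so
$|f(z)/2| \ge |z/2|^2$ whenever $|z| \ge 2$. Define $h'$ like $h$, but with
$\log\max\{1,|z/2|\}$ as the local term at the archimedean places. As $c$ is
integral, $f$ doubles the local terms at the finite places, and so
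$h' \circ f \ge 2h'$. Since $h - \log 2 \le h' \le h$, it follows that
$h - \log 2 \le h' \le \hf$.
\end{remark}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:nonint}

We repeat the argument with a notion of congruence that allows denominators.
Below, $v$ runs over the places above $2$ of a number field $L \supseteq K$
containing the numbers in question; the choice of $L$ is immaterial. Normalize
$|2|_v = 1/2$ and put $d_v = [L_v : \QQ_2]/[L : \QQ]$, so that $\sum_v d_v = 1$.
Write $\|x\|_v = \max\{1, |x|_v\}$. As $c$ is integral,
$\|f(x)\|_v = \|x\|_v^2$. Hence
$\sum_v d_v \log\|x\|_v \le 2^{-k} h(f^k(x))$ for all $k$, and so
\begin{equation}\label{eq:local}
  \sum_v d_v \log \|x\|_v \le \hf(x).
\end{equation}
For $k \ge 1$ and $x, y \in \overline K$, write $x \sim_k y$ if
\[
  |x - y|_v \le 2^{-k} \max\{\|x\|_v, \|y\|_v\}^2 \qquad \text{for all } v.
\]
Enlarge $N$ so that $N\log 2 > 2B + 6$, and again put $\varepsilon = 4^{-N}$.

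\begin{lemma}\label{lem:rigid2}
Lemma~\ref{lem:merge} and Proposition~\ref{prop:rigid} hold for arbitrary
$x, y \in \overline K$, with $x \sim_1 y$ in place of $x \equiv y \pmod 2$.
\end{lemma}

\begin{proof}
If $x \sim_k y$, then
\[
  |x+y|_v \le \max\{|x-y|_v, |2y|_v\} \le \tfrac12 \max\{\|x\|_v, \|y\|_v\}^2,
\]
so $f(x) \sim_{k+1} f(y)$. Thus $x \sim_1 y$ implies
$f^k(x) \sim_{k+1} f^k(y)$, which replaces~\eqref{eq:gain}. If $x$ and $y$ have
canonical height at most $2^{-N}$ and $\gamma = f^N(x) - f^N(y) \ne 0$,
then~\eqref{eq:local}, applied to $f^N(x)$ and $f^N(y)$, gives
\[
  h(\gamma) = h(1/\gamma) \ge -\sum_v d_v \log|\gamma|_v \ge (N+1)\log 2 - 4.
\]
This contradicts~\eqref{eq:upper}, so Lemma~\ref{lem:merge} extends. The proof
of Proposition~\ref{prop:rigid} then applies unchanged, since $z \sim_2 -z$ is
equivalent to $z \sim_1 0$.
\end{proof}

\begin{lemma}\label{lem:cong2}
For $x \in E$ we have $\varphi(x) \sim_1 f^r(x)$. Let $\zeta$ have order
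$2^n \ge 4$ and let $x = u + w\zeta$ with $u, w \in E_{n-1}$. Then
$\kappa(x) \sim_1 x$, and $|u|_v, |w|_v \le \|x\|_v^2$ for all $v$.
\end{lemma}

\begin{proof}
Let $(L, \sigma, q)$ be $(E, \varphi, 2^r)$ or $(E_n, \kappa, 1)$. In both cases
$\sigma(t) \equiv t^q \pmod 2$ for all $t \in O_L$. In particular $\sigma$ fixes
every prime above $2$, so it preserves each $|\cdot|_v$. Given $x \in L$ and
$v$, write $x = x_0/x_1$ with $x_0, x_1 \in O_L$ and
$\max\{|x_0|_v, |x_1|_v\} = 1$. Then $|x_1|_v = \|x\|_v^{-1}$, and
\[
  |\sigma(x) - x^q|_v
  = |\sigma(x_0)x_1^q - \sigma(x_1)x_0^q|_v \, \|x\|_v^{q+1}
  \le \tfrac12 \|x\|_v^{q+1}.
\]
For $\sigma = \varphi$, Lemma~\ref{lem:frob} also gives
$|f^r(x) - x^q|_v \le \frac12\|x\|_v^q$. The first claim follows, as
$\|f^r(x)\|_v = \|x\|_v^q$. For $\sigma = \kappa$, the displayed inequality says
that $\kappa(x) \sim_1 x$ and that $|w|_v \le \|x\|_v^2$. The same bound then
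holds for $u = x - w\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemmas~\ref{lem:rigid2} and~\ref{lem:cong2}, Corollary~\ref{cor:small} holds
with the fields $E_n$ in place of the rings $R_n$. Put
\[
  C' = \min\left\{ 2^{-r-2}\varepsilon, \ \frac{\log 2}{4[K:\QQ]} \right\},
\]
and suppose that $\alpha \in E_n$ satisfies $0 < \hf(\alpha) < C'$, with $n$
minimal. The argument of Section~\ref{sec:proof} up to~\eqref{eq:c} gives
$n \ge 4$, $\alpha = a\zeta + b\zeta^{-1}$ and $c = -2ab$, now with
$a, b \in E_{n-2}$. If $c \in \{0,-2\}$, then $a + b$ contradicts minimality as
before.

Otherwise $c/2$ is not integral, by Lemma~\ref{lem:c}. As $2$ is unramified in
$K$, this means that $c$ is a unit at some prime $\p \mid 2$ of $K$.
Lemma~\ref{lem:cong2}, applied to $\alpha/\zeta = a + b\zeta^{-2}$, gives
$2 = |ab|_v \le \|\alpha\|_v^4$ for all $v \mid \p$. Since
$\sum_{v \mid \p} d_v \ge 1/[K:\QQ]$, inequality~\eqref{eq:local} yields
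$\hf(\alpha) \ge C'$, a contradiction.
\end{proof}

\end{document}
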